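# Extracting measurement noise of unknown distribution from Langevin series: an exact linear procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Procedures that separate a Langevin process from strong measurement noise usually assume Gaussian noise and a short sampling interval. Here we remove both assumptions. For polynomial drift and diffusion coefficients, a ratio of measurable characteristic functions obeys an exact equation that is linear in its unknowns and has a unique solution. Minimizing one quadratic function and solving one monotone scalar equation then yields the drift, the diffusion and the characteristic function of the noise. We prove that the error from $N$ data points is of order $N^{-1/2}$ for every sampling interval and every noise distribution, with no moment condition on signal or noise. For general coefficients we prove that the separation is still unique, but that no method retrieves the noise amplitude at a uniform algebraic rate, even for Gaussian noise.

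**Keywords:** Measurement noise, Stochastic processes, Deconvolution

## I. Introduction

Many complex systems can be modeled by a Langevin equation whose coefficients are estimated from a measured series [1,2]. Measurement noise biases these estimates, and for strong noise the usual limit of the conditional moments is of no use.

Böttcher et al. [3] and Lind et al. [4] treated Gaussian white noise by expanding two conditional moments to first order in the time lag. For linear drift and quadratic diffusion, Ref. [4] retrieves the noise amplitude even when it is comparable to the signal. Its cost function, however, has local minima, which later motivated simulated annealing [5]. Lehle [6] extended the analysis to polynomial coefficients and exponentially correlated noise, and Scholz et al. [7] dropped the parametrization. All these methods need Gaussian noise and a short-time expansion. High-frequency estimators [8] and recent weak-form estimators [9] also rely on fine sampling.

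At a fixed sampling interval, diffusions can be estimated consistently in the absence of noise [10,11], and so can nonlinear autoregressions when the noise law is known [12]. For an unknown noise law, Gassiat and Rousseau [13] obtained the rate $N^{-1/2}$ for signals with finitely many values. Gassiat, Le Corff and Lehéricy [14] proved uniqueness and consistency for continuous Markov signals whose Laplace transform grows with order below three. Related rates for independent multivariate samples are logarithmic [15]. Their tail condition excludes the power-law tails of the test process of Ref. [4], and how far such conditions can be relaxed was left open in Ref. [16].

We consider a stationary Itô process

$$\frac{dx}{dt}=D_1(x)+\sqrt{2D_2(x)}\,\Gamma_t ,\tag{1}$$

with Gaussian white noise $\langle\Gamma_t\Gamma_{t'}\rangle=\delta(t-t')$. It is observed at a fixed interval $\Delta>0$ as

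$$y_n=x(n\Delta)+\xi_n,\qquad n=1,\dots,N.\tag{2}$$

The noise $\xi$ is stationary and independent of $x$. Its memory is at most $m$ steps, meaning that $(\xi_n)_{n\le0}$ and $(\xi_n)_{n>m}$ are independent. White noise has $m=0$. Apart from the bound $m$, nothing about $\xi$ is known.

Our aim is to obtain $D_1$, $D_2$ and the law of $\xi_n$ without any expansion in $\Delta$ and without a nonconvex search. To our knowledge, the resulting procedure is the first for this problem with a proven error of order $N^{-1/2}$ under an unknown noise law.

In Sec. II we derive the linear equation behind the method. Section III gives the procedure and the main result, and Sec. IV works out the model of Ref. [4]. Section V treats general coefficients, and Sec. VI concludes. The proofs are given as appendices.

## II. Stochastic time series with unknown measurement noise

We take polynomials of known degrees $q_1$ and $q_2$,

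$$D_1(x)=\kappa\sum_{j=0}^{q_1}d_{1j}x^j,\qquad D_2(x)=\kappa\sum_{j=0}^{q_2}d_{2j}x^j,\tag{3}$$

where $\kappa>0$ sets the time scale. The drift is confining ($q_1$ odd, $d_{1q_1}<0$), and $D_2>0$ on the real line, so $q_2$ is even. The stationary density is

$$p(x)=\frac{\mathcal N}{D_2(x)}e^{\Psi(x)},\qquad \Psi(x)=\int_0^x\frac{D_1}{D_2}\,dx'.\tag{4}$$

Let $q=\max(q_1,q_2)$. For odd $q$ the tails of $p$ are Gaussian or lighter, and for even $q$ they are power laws. In both cases $p=O(|x|^{-q})$.

A constant can always be moved from $x$ to $\xi$, so the origin of $x$ is a convention. We fix it, together with $\kappa$, by

$$d_{1q}=-1,\ d_{1,q-1}=0\quad(q\text{ odd}),\qquad d_{2q}=1,\ d_{2,q-1}=0\quad(q\text{ even}).\tag{5}$$

The characteristic functions of the data and of the signal are

$$\Phi_k(u,v)=\langle e^{iuy_0+ivy_k}\rangle,\qquad \chi_t(u,v)=\langle e^{iux(0)+ivx(t)}\rangle.\tag{6}$$

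Let $\Phi(u)$, $\chi(u)$ and $\varphi(u)$ be the one-point characteristic functions of $y$, $x$ and $\xi$, so that $\Phi=\chi\varphi$. We fix a window $U=\{u:u_1<|u|<u_2\}$, with $u_1>0$, on whose closure $\Phi\neq0$. Any sufficiently small $u_2$ will do. For $k>m$ and $u,v\in U$ the noise cancels in the ratio

$$R_k(u,v)=\frac{\Phi_k(u,v)}{\Phi(u)\Phi(v)}=\frac{\chi_{k\Delta}(u,v)}{\chi(u)\chi(v)},\tag{7}$$

as exploited in Refs. [13,14]. For the Ornstein–Uhlenbeck process ($q=1$) one has $\ln R_k(u,-u)=u^2d_{20}e^{-\kappa k\Delta}$, and two lags give both parameters. From now on $q\ge2$.

Write $z=iu$, $X=-i\,d/du$ and $e_u(x)=e^{iux}$. Since $Xe_u=xe_u$, the generator $L=D_1\partial_x+D_2\partial_x^2$ satisfies

$$Le_u=\kappa\Lambda e_u,\qquad \Lambda=\sum_{j=0}^q c_j(u)X^j,\qquad c_j=d_{1j}z+d_{2j}z^2 .\tag{8}$$

A stationary diffusion on the line obeys detailed balance. Therefore, for every $t>0$,

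$$\Lambda\chi=0,\qquad \Lambda_u\chi_t=\Lambda_v\chi_t=\kappa^{-1}\partial_t\chi_t ,\tag{9}$$

where the subscript on $\Lambda$ names the variable acted on. These are the conditions of Hansen and Scheinkman [10] for plane waves. Appendix A shows that all derivatives exist for $u,v\ne0$, even when $x$ has no moments.

Equation (9) involves the inaccessible $\chi_t$. To pass to $R_k$ we conjugate $\Lambda$ with multiplication by $\chi$:

$$A=\chi^{-1}\circ\Lambda\circ\chi=c_qX^q+\sum_{j=1}^{q-1}a_j(u)X^j .\tag{10}$$

There is no term of order zero, because $\Lambda\chi=0$. The leading coefficient is known from Eq. (5), namely $c_q=-z$ for odd $q$ and $c_q=z^2$ for even $q$. Equations (7) and (9) now give

$$(A_u-A_v)R_k(u,v)=0,\qquad k>m.\tag{11}$$

The $a_j$ depend on the $d_{ij}$ in a complicated way. The key step is to ignore this dependence and treat the $a_j$ as free functions, which makes Eq. (11) linear. Appendix B proves that this enlargement creates no spurious solutions.

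Let $\hat\Phi$ and $\hat\Phi_k$ be the sample averages corresponding to $\Phi$ and $\Phi_k$, and let $\hat R_k$ be their ratio (7). The function to be minimized is

$$F(a)=\sum_{k=m+1}^{K}2^{-k}\big\|(A_u-A_v)\hat R_k\big\|_{-q}^2+\frac1N\sum_{j=1}^{q-1}\|a_j\|_{3q}^2 .\tag{12}$$

Here $\|\cdot\|_s$ is the norm of the Sobolev space $H^s$ on $U$ or $U\times U$. In particular, $\|f\|_{-q}$ is the supremum of $|\int fg|$ over smooth, compactly supported $g$ with $\|g\|_q\le1$. This norm moves all derivatives off the data, which is why no moments are needed.

## III. Optimization procedure

The procedure has four steps.

*First*, minimize $F$. It is quadratic, strictly convex and coercive on $H^{3q}(U)^{q-1}$. It therefore has exactly one minimizer $\hat a$, given by linear normal equations.

*Second*, undo the conjugation. With $h=X\chi/\chi$, Eq. (10) reads $A=\sum_jc_j(X+h)^j$. Hence

$$S\equiv\frac{a_{q-1}}{qc_q}=h+s,\qquad s\equiv\frac{c_{q-1}}{qc_q}.$$

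The substitution $X\to X-S$ is itself a conjugation, and it eliminates $h$. With $a_q=c_q$,

$$\sum_{j=0}^q\tilde a_jX^j\equiv\sum_{j=1}^qa_j(X-S)^j=\sum_{j=0}^qc_j(X-s)^j .\tag{13}$$

The $\tilde a_j$ are computed from the $a_j$ alone. Comparing coefficients of $X^{q-2}$ gives $\tilde a_{q-2}=c_{q-2}-\binom q2c_q(s^2+Xs)$. By Eq. (5), this means

$$q\text{ odd:}\quad s=bz,\quad b=-\frac{d_{2,q-1}}q,\quad \tilde a_{q-2}=c_{q-2}+\binom q2(b^2z^3+bz),\tag{14a}$$

$$q\text{ even:}\quad s=\frac bz,\quad b=\frac{d_{1,q-1}}q,\quad \tilde a_{q-2}=c_{q-2}-\binom q2b(b-1).\tag{14b}$$

If $|q_1-q_2|>1$, then $b=0$. Otherwise $b<0$. Since $c_{q-2}$ contains only $z$ and $z^2$, the $z^3$ term of Eq. (14a), or the constant term of Eq. (14b), then gives a quadratic equation whose only negative root is $b$. This root is simple. With $s$ known,

$$\sum_jc_jX^j=\sum_j\tilde a_j(X+s)^j\tag{15}$$

yields all the $d_{ij}$.

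For data, these formulas are applied to $\hat a$. The coefficient of $z^l$ in a function $g$ is read off as $\mathrm{Re}\int f_l\,g\,du$, where $f_0,\dots,f_3\in C_c^\infty(U)$ are fixed functions with $\int f_l\,z^{l'}du=\delta_{ll'}$ for $0\le l,l'\le3$. Coefficients prescribed by Eqs. (3) and (5) keep their prescribed values. We call the outcome $\hat d$.

*Third*, fix the time scale. Choose $u_*\in U$ and let $G(t;d)=\chi_t(u_*,-u_*)/|\chi(u_*)|^2$ for the model with coefficients $d$ and $\kappa=1$. For $d=\hat d$, this function follows from a single integration of the Fokker–Planck equation. It is strictly decreasing in $t$, and $\hat\kappa$ is the solution of

$$G\big(\hat\kappa(m+1)\Delta;\hat d\big)=\mathrm{Re}\,\hat R_{m+1}(u_*,-u_*).\tag{16}$$

*Fourth*, extract the noise:

$$\hat\varphi(u)=\hat\Phi(u)/\chi(u;\hat d).\tag{17}$$

For Gaussian noise the variance is then estimated by $\hat\sigma^2=-2u_*^{-2}\ln|\hat\varphi(u_*)|$.

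We can now state the main result. The notation $O_P(N^{-1/2})$ means that $\sqrt N$ times the error is bounded in probability.

**Result 1.** *Assume Eqs. (1)–(3) and (5), with any $\Delta>0$ and any noise law of memory at most $m$. Let $K\to\infty$ as $N\to\infty$, with $K\le N/2$. Then the four steps are well defined with probability tending to one, and*

$$\hat d_{ij}-d_{ij},\qquad \hat\kappa-\kappa,\qquad \hat\varphi(u)-\varphi(u)$$

*are all $O_P(N^{-1/2})$, the last at every $u$ with $\chi(u)\neq0$. For Gaussian noise, $\hat\sigma^2-\sigma^2=O_P(N^{-1/2})$.*

The proof occupies Appendices A–D. The zeros of $\chi$ are isolated, so the whole law of $\xi_n$ is determined. The exponent $1/2$ cannot be improved for the drift, even from a continuous record without noise (Appendix D).

## IV. Linear drift and quadratic diffusion: an explicit example

For the model of Ref. [4] one has $q=2$, with $D_1=\kappa(d_{10}+d_{11}x)$ and $D_2=\kappa(d_{20}+x^2)$. There is a single unknown function $a=a_1$, and Eq. (11) becomes

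$$u^2\partial_u^2R_k-ia(u)\,\partial_uR_k=v^2\partial_v^2R_k-ia(v)\,\partial_vR_k .\tag{18}$$

The second step amounts to reading off a parabola:

$$\frac{a^2}{4z^2}+\frac{Xa}{2}-\frac az=\frac{d_{11}(d_{11}-2)}4-d_{10}z-d_{20}z^2 .\tag{19}$$

As an analytical check, take $D_1=-2x$ and $D_2=1+x^2$. For $u>0$ one has $\chi=(1+u)e^{-u}$ and $a=-2z+2z^3/(1+u)$. The left side of Eq. (19) then equals $2-z^2$, as it should.

The test process of Ref. [4] is $D_1=1-x$, $D_2=1-x+x^2$. After a shift by $1/2$ it has $\kappa=1$, $d_{10}=1/2$, $d_{11}=-1$ and $d_{20}=3/4$. Its density (4) decays as $|x|^{-3}$, so its variance is infinite. The minimization in Ref. [4] was reported to become trapped at times for $\sigma>1.2$. Result 1 covers this process for every $\sigma$, and equally for Cauchy or discrete noise.

## V. Beyond polynomial coefficients

It is natural to ask whether the parametrization can be dropped, as in Ref. [7]. For uniqueness it can.

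**Result 2.** *Let $x$ be a stationary Markov process in any finite dimension, with continuous paths and detailed balance, observed as in Eq. (2). Within this class, the law of the sequence $(y_n)$ determines the law of the process $x$ and the law of $\xi_n$, up to a constant moved from one to the other.*

In particular, $D_1$ and $D_2$ are determined for every stationary diffusion on the line. For this class, Result 2 removes the tail condition of Ref. [14] and also allows noise with memory. The proof is in Appendix E.

The accuracy of Result 1, however, is lost. Fix an integer $J\ge0$ and $0<\delta<1$. Let $\mathcal C$ be the class of stationary models with Gaussian white measurement noise of variance $\sigma^2\in[1,2]$ and smooth coefficients obeying

$$|\partial_x^j(D_1+x)|\le\delta(1+|x|),\qquad|\partial_x^j(D_2-1)|\le\delta,\qquad j=0,\dots,J.\tag{20}$$

**Result 3.** *For every $\Delta>0$, every $\alpha>0$ and every sequence of estimators $\hat\sigma^2$,*

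$$\liminf_{N\to\infty}\ \sup_{\mathcal C}\ \mathrm{Prob}\big(|\hat\sigma^2-\sigma^2|\ge N^{-\alpha}\big)\ge\tfrac12 .$$

Thus no uniform algebraic rate exists, even arbitrarily close to an Ornstein–Uhlenbeck process. The reason is that a fine ripple in the coefficients looks like additional white noise when sampled at a fixed interval (Appendix F).

## VI. Discussion and Conclusions

We have shown that strong measurement noise can be extracted without knowing its distribution and without fine sampling. For polynomial coefficients, a convex procedure attains the error $N^{-1/2}$. For general coefficients the separation remains unique, but a finite number of bounded derivatives guarantees no algebraic rate.

Result 1 is asymptotic, and we report no numerical tests. Its constants depend on the model and on $U$, and can be expected to be large when $(m+1)\Delta$ exceeds the relaxation time or when $q$ is high. The degrees $q_1$ and $q_2$ must be supplied. The procedure is one-dimensional and requires noise of finite memory. It therefore does not replace Refs. [6,7] for multivariate series or for exponentially correlated Gaussian noise, where an exact counterpart of Eq. (11) remains to be found.

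## Appendix A: The characteristic functions of the clean signal

In Appendices A and B we choose the time unit so that $\kappa=1$. Let $(f,g)=\int fg\,p\,dx$, without complex conjugation. Since $\Psi$ is bounded above, the process does not explode. Its semigroup $P_t=e^{tL}$ is self-adjoint on $L^2(p)$, with $L\le0$ [17]. Hence $P_t$ is injective and $\|L^nP_t\|\le n!/t^n$. By Itô's formula, Schwartz functions lie in the domain of every power of $L$. We need three properties.

**(a) Interpolation in time.** *If a finite sum of terms $(f,P_tg)$, with $f,g\in L^2$, vanishes at $t=k\Delta$ for all $k>m$, then it vanishes for all $t\ge0$.*

By the spectral theorem, the sum equals $\int_{(0,1]}\lambda^{t/\Delta}\mu(d\lambda)$ for a finite complex measure $\mu$. All moments of $\lambda^{m+1}\mu(d\lambda)$ vanish, so $\mu=0$ by the Weierstrass theorem. The terms may belong to different self-adjoint Markov semigroups.

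**(b) Regularity.** *For $t>0$, the $L^2(p)$-valued function $V_t(u)=P_te_u$ is smooth on $u\ne0$. For each $W\in L^2(p)$, the function $(W,V_t(u))$ is real analytic there.*

For $f\in C_c^\infty(\mathbb R)$, the function $\check f=\int f(u)e_u\,du$ is a Schwartz function. By Eq. (8), replacing $f$ by $\Lambda^Tf$, where $\Lambda^T$ is the formal transpose, replaces $\check f$ by $L\check f$. Therefore, as distributions in $u$,

$$\Lambda^nV_t=L^nP_te_u .\tag{A1}$$

The right side is continuous in $u$, with norm at most $n!/t^n$. For $u\neq0$, Eq. (A1) is a nonsingular ordinary differential equation of order $nq$. Variation of constants shows that $V_t$ is $C^{nq}$, with derivatives locally bounded in terms of the suprema of $V_t$ and $\Lambda^nV_t$.

The theorem of Kotake and Narasimhan [18] states that $f$ is analytic if $\|Q^nf\|_{L^2}\le C^{n+1}(qn)!$ for all $n$, where $Q$ is elliptic of order $q$ with analytic coefficients. Applied locally with $Q=\Lambda$ and $f=(W,V_t)$, it completes the proof of (b).

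Since $\chi_t(u,v)=(V_{t/2}(u),V_{t/2}(v))$, this function is smooth for $u,v\ne0$. Its derivatives are analytic in each variable and locally bounded, uniformly in $t\ge\Delta$. Likewise $\chi=(1,V_t)$ is analytic for $u\ne0$. Equation (9) follows from Eq. (A1).

**(c) Independence.** *Fix $u\ne0$, $t>0$ and a polynomial $\beta$. If $\beta(X_u)\chi_t(u,v)=0$ for all $v$ in an open set meeting both half-lines, then $\beta=0$.*

Put $W_\tau=\beta(X)V_\tau(u)$. By (b), the function $(W_t,e_v)=(W_{t/2},V_{t/2}(v))$ vanishes for all $v\neq0$. Uniqueness of Fourier transforms gives $W_t=0$. Since $W_t=P_{t-\tau}W_\tau$, injectivity gives $W_\tau=0$ for $0<\tau<t$.

Now take $g\in C_c^\infty(\mathbb R)$. For each $n$, the function $\Lambda^n(V_\tau,g)=(e_u,P_\tau L^ng)$ converges uniformly in $u$ as $\tau\to0$. All derivatives of $(V_\tau,g)$ thus converge locally uniformly on $u\ne0$. In the limit $\int\beta\,e_u\,g\,p\,dx=0$ for every $g$, so $\beta=0$.

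## Appendix B: Uniqueness of the operator $A$

We show that Eq. (11) has only one solution of the form (10) with smooth coefficients. The argument uses the classical comparison of leading coefficients of commuting operators [19].

Suppose there are two solutions. Conjugating their difference with $\chi$ gives an operator $B=\sum_{j=0}^rb_j(u)X^j$ on $U$, with $1\le r\le q-1$ and $b_r\not\equiv0$, such that

$$B_u\chi_t=B_v\chi_t\tag{B1}$$

on $U\times U$ for $t=k\Delta$, $k>m$. After integration against test functions $f(u)g(v)$, both sides have the form required in (a). Hence Eq. (B1) holds for all $t>0$.

*$B$ commutes with $\Lambda$.* Differentiating Eq. (B1) in $t$ and using Eq. (9),

$$B_u\Lambda_u\chi_t=B_v\Lambda_u\chi_t=\Lambda_uB_v\chi_t=\Lambda_uB_u\chi_t .$$

Property (c), applied at each $u\in U$, gives $[\Lambda,B]=0$.

Write $c_q\propto u^\nu$, with $\nu=1$ for odd $q$ and $\nu=2$ for even $q$. The coefficient of $X^{q+j-1}$ in $[\Lambda,B]$ yields

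$$qc_q\frac{db_j}{du}-j\frac{dc_q}{du}b_j=\text{terms linear in }b_{j+1},\dots,b_r\text{ and their derivatives},$$

where the right side has polynomial coefficients. Solve these equations downward from $j=r$. On each component of $U$,

$$b_r\propto|u|^{\nu r/q},\tag{B2}$$

and every $b_j$ is a finite linear combination of terms $|u|^\rho\ln^l|u|$ with real $\rho$. These expressions extend $B$ to both half-lines. By analyticity, first in $u$ and then in $v$, Eq. (B1) holds for all $u,v\ne0$.

*The $b_j$ are polynomials.* As $t\to0$, $\chi_t(u,v)\to\chi(u+v)$ boundedly, and hence as a distribution. For $w\ne0$ define

$$g_w(u)=\sum_{j=0}^rb_j(u)\,(X^j\chi)(w).$$

The limit of Eq. (B1) is

$$g_w(u)=g_w(w-u),\qquad u\ne0,w.\tag{B3}$$

The right side is analytic near $u=0$. A finite combination of terms $|u|^\rho\ln^l|u|$ that agrees on one side of $0$ with an analytic function must equal its Taylor series, by uniqueness of asymptotic expansions. So $g_w$ is one and the same polynomial on both half-lines.

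Moreover, the vectors $\big((X^j\chi)(w)\big)_{j=0}^r$, for $w\ne0$, span $\mathbb C^{r+1}$. Otherwise there is a polynomial $\beta\ne0$ of degree at most $r$ such that the Fourier transform of $\beta p$ is supported at the origin. Then $\beta p$ is a nonzero polynomial, contradicting $\beta p=O(|x|^{r-q})\to0$. Each $b_j$ is therefore a linear combination of the $g_w$, and so a polynomial.

*Contradiction.* By Eq. (B2), $\nu r/q$ must now be an integer. For odd $q$ this is impossible, since $0<r<q$.

For even $q$ it forces $b_r\propto u$, so that $\ell=\max_j\deg b_j\ge1$. By the spanning property, some $g_w$ has degree $\ell$. The symmetry (B3) then makes $\ell$ even, so $\ell\ge2$. Consider

$$\mathcal B=\sum_jx^jb_j(-i\partial_x)=\beta(x)\partial_x^\ell+\text{lower order},\qquad \beta\ne0,\quad\deg\beta\le r.$$

It satisfies $\mathcal Be_u=Be_u$. Hence $[L,\mathcal B]e_u=[B,\Lambda]e_u=0$ for all $u$, that is, $[L,\mathcal B]=0$. The coefficient of $\partial_x^{\ell+1}$ gives $2D_2\beta'=\ell D_2'\beta$. Thus $\deg\beta=\ell q/2\ge q>r$, a contradiction.

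## Appendix C: The errors of $\hat a$ and $\hat d$

**Stability.** For $b=(b_1,\dots,b_{q-1})\in H^{-q}(U)^{q-1}$, let $B=\sum_jb_jX^j$ and $T_kb=(B_u-B_v)R_k$. By (b), the maps $T_k$ into $H^{-q}(U\times U)$ are bounded uniformly in $k$. We claim that there are $C$ and $K_0$ such that

$$\|b\|_{-q}^2\le C\sum_{k=m+1}^K2^{-k}\|T_kb\|_{-q}^2\qquad\text{for }K\ge K_0.\tag{C1}$$

The tail of the infinite sum is $O(2^{-K})\|b\|^2_{-q}$, so it suffices to treat $K=\infty$.

Take $\eta\in C_c^\infty(U)$, nonnegative and not identically zero on either component. By (c), the functions $X_u^jR_{m+1}(u,\cdot)$, $j=1,\dots,q-1$, have an invertible Gram matrix in $L^2(\eta\,dv)$ for every $u\in\bar U$. Its inverse provides smooth functions $w_i(u,v)$, compactly supported in $v$, with $\int w_iX_u^jR_{m+1}\,dv=\delta_{ij}$. Therefore

$$\int w_i\,T_{m+1}b\,dv=b_i-(\mathcal Kb)_i .$$

Here $\mathcal K$ has a smooth kernel, compactly supported in $v$. It is thus compact on $H^{-q}$ and has smooth values. The $H^{-q}$ norm of the left side is at most $C\|T_{m+1}b\|_{-q}$.

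If Eq. (C1) failed, there would be unit vectors $b^{(n)}$ with $T_kb^{(n)}\to0$ for all $k$. By compactness, a subsequence would converge to a unit vector $b=\mathcal Kb$. This $b$ is smooth and satisfies $T_kb=0$ for all $k>m$, contradicting Appendix B.

**Sampling error.** By Muckenhoupt's criterion [17,20], $L$ has a spectral gap $\gamma>0$ if $\int_x^\infty p\cdot\int_0^x(D_2p)^{-1}$ is bounded for $x>0$, and likewise on the negative side. By Eq. (4), for large $|x|$ this product is of order $D_2/D_1^2$ for odd $q$ and of order $|x|^{2-q}$ for even $q$. Both are bounded.

Two terms of $\hat\Phi_k$ whose indices differ by $n>k+m$ involve independent noise. Their covariance is therefore at most $e^{-\gamma\Delta(n-k)}$ in modulus. Hence

$$\langle|\hat\Phi_k(u,v)-\Phi_k(u,v)|^2\rangle\le C(k+1)/N\tag{C2}$$

uniformly in $u$, $v$ and $k\le N/2$. The same argument applies to the sample mean of any bounded function of $y_n$, including $\hat\Phi$. The empirical law of $y$ thus converges weakly in probability, so $\hat\Phi\to\Phi$ uniformly on $\bar U$ in probability. The denominators of $\hat R_k$ then stay away from zero with probability tending to one, and

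$$\sum_{k=m+1}^K2^{-k}\|\hat R_k-R_k\|_0^2=O_P(1/N).\tag{C3}$$

At any fixed lag and point we also have $\hat R_k-R_k=O_P(N^{-1/2})$. This settles the case $q=1$.

**The minimizer.** Integration by parts and Sobolev embedding give, for any coefficients $a$,

$$\|(A_u-A_v)f\|_{-q}\le C(1+\|a\|_{3q})\|f\|_0 .\tag{C4}$$

The true $a$ is smooth on $\bar U$ and solves Eq. (11). Equations (C3) and (C4) therefore give $F(\hat a)\le F(a)=O_P(1/N)$. It follows that $\|\hat a\|_{3q}=O_P(1)$ and that the first sum in $F(\hat a)$ is $O_P(1/N)$.

By Eqs. (C3) and (C4) again, that sum remains $O_P(1/N)$ when $\hat R_k$ is replaced by $R_k$. Its terms are then $2^{-k}\|T_k(\hat a-a)\|^2_{-q}$, and Eq. (C1) yields

$$\|\hat a-a\|_{-q}=O_P(N^{-1/2}).\tag{C5}$$

For any cutoff $\eta\in C_c^\infty(U)$, put $f=\eta(\hat a-a)$. Sobolev embedding and the Cauchy–Schwarz inequality in Fourier space give

$$\|f\|^2_{C^{q-1}}\le C\|f\|^2_{H^q(\mathbb R)}\le C\|f\|_{H^{-q}(\mathbb R)}\|f\|_{H^{3q}(\mathbb R)}=O_P(N^{-1/2}).\tag{C6}$$

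**The coefficients.** The root used in Eq. (14) is simple. Near the true values, $\hat d$ is therefore a smooth function of finitely many integrals. Each integrand is a polynomial in $\hat a$ and its first $q-1$ derivatives, with coefficients in $C_c^\infty(U)$.

Expand such an integral around $a$. After integration by parts, the linear term pairs $\hat a-a$ with a fixed test function, so it is $O_P(N^{-1/2})$ by Eq. (C5). The higher terms are $O_P(N^{-1/2})$ by Eq. (C6). Hence $\hat d-d=O_P(N^{-1/2})$. The sign conditions stated after Eq. (3) are open, so $\hat d$ satisfies them with probability tending to one.

## Appendix D: The errors of $\hat\kappa$ and $\hat\varphi$

We first compare two models with $\kappa=1$, the same degrees, and coefficients $d$ and $d^*$ at a small distance $\epsilon$. We claim that

$$|\chi_t(u,v;d^*)-\chi_t(u,v;d)|\le C\epsilon,\tag{D1}$$

uniformly in $u,v$ and for $t$ in compact subsets of $(0,\infty)$.

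Introduce an intermediate generator $L^\circ$ with diffusion $D_2$ and drift $D_2D_1^*/D_2^*$. Its stationary density is $p^\circ\propto p\,e^{\psi}$, where $\psi=\Psi^*-\Psi$. One has $|\psi'|\le C\epsilon(1+|x|)^{q_1-q_2}$.

By Girsanov's theorem, the relative entropy of the stationary path law of $L$ on $[0,t]$ with respect to that of $L^\circ$ is

$$\ln\langle e^\psi\rangle_p-\langle\psi\rangle_p+\frac t4\langle D_2\psi'^2\rangle_p\le C(1+t)\epsilon^2 .\tag{D2}$$

To see the inequality, note that $|\psi|/\epsilon$ is bounded by a multiple of $\ln(2+|x|)$ for even $q$, and of $(1+|x|)^{q_1-q_2+1}$ for odd $q$. Each bound has an exponential moment under $p$, so the first two terms together are $O(\epsilon^2)$. The last term needs the moment of order $2q_1-q_2$. For even $q$ this order is at most $q-2$, and for odd $q$ all moments are finite. By Pinsker's inequality, the two path laws differ by $O(\epsilon)$ in total variation.

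Next, $L^*=\rho L^\circ$, where $\rho=D_2^*/D_2=1+O(\epsilon)$ uniformly in $x$, and $p^*\propto p^\circ/\rho$. The two generators have proportional Dirichlet forms and equivalent $L^2$ norms, and hence the same domain. On the rays $\zeta=1+re^{\pm3\pi i/4}$, $r\ge0$, self-adjointness bounds both $\zeta(\zeta-L^\circ)^{-1}$ and $L^\circ(\zeta-L^\circ)^{-1}$ by absolute constants. A Neumann series gives

$$\|(\zeta-L^*)^{-1}-(\zeta-L^\circ)^{-1}\|\le C\epsilon/|\zeta|$$

on $L^2(p^\circ)$. Integrating against $e^{\zeta t}$ along the rays gives $\|P^*_t-P^\circ_t\|\le C\epsilon$. Together with $p^*/p^\circ=1+O(\epsilon)$, this proves Eq. (D1).

Now $\chi_t(u_*,-u_*)=\int e^{-\lambda t}\mu(d\lambda)$, where $\mu\ge0$ is the spectral measure of $e_{u_*}$ for $-L$. This measure charges $\lambda>0$ because $e_{u_*}$ is not constant. Hence $\partial_tG<0$.

By Eq. (D1) and Appendix C, replacing $d$ by $\hat d$ and $R_{m+1}$ by $\hat R_{m+1}$ perturbs the two sides of Eq. (16) by $O_P(N^{-1/2})$, locally uniformly in $t$. The root therefore exists with probability tending to one, and $\hat\kappa-\kappa=O_P(N^{-1/2})$. Equations (C2) and (D1) with $v=0$ give the statements on $\hat\varphi$ and $\hat\sigma^2$. This completes the proof of Result 1.

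Finally, take $t=N\Delta$ in Eq. (D2) and keep $D_2$ fixed. Two drifts whose coefficients differ by $o(N^{-1/2})$ then have path laws whose distance in total variation tends to zero. No estimator can distinguish them, so the rate is optimal.

## Appendix E: Uniqueness for general coefficients

Let $\nu$ be the law of $\xi_n$. For bounded $f_0,\dots,f_r$ put $g_j(x)=\int f_j(x+\xi)\,\nu(d\xi)$. If the gaps $k_j=n_j-n_{j-1}$ all exceed $m$, then

$$\Big\langle\prod_{j=0}^rf_j(y_{n_j})\Big\rangle=\big(g_0,\,P_{t_1}g_1P_{t_2}\cdots P_{t_r}g_r\big),\qquad t_j=k_j\Delta,\tag{E1}$$

where the inner $g_j$ act by multiplication.

Suppose two models give the same law of $(y_n)$. Property (a) uses only self-adjointness. Applied to one $t_j$ at a time, it shows that the right sides of Eq. (E1) agree for all $t_j\ge0$.

Set one gap equal to $t$ and all others to zero. With independent $\xi'_j$ of law $\nu$, the vector

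$$\big(x(0)+\xi'_1,\dots,x(0)+\xi'_n,\ x(t)+\xi'_{n+1},\dots,x(t)+\xi'_{2n}\big)$$

then has the same law in both models. This reduces the problem to the classical one of repeated measurements [21].

As $n\to\infty$, the empirical laws of the two halves converge almost surely to $\nu(\cdot-x(0))$ and $\nu(\cdot-x(t))$. This random pair has the same law in both models. The two noise laws are therefore translates of each other, and we shift one model to make them equal.

The map $a\mapsto\nu(\cdot-a)$ is continuous and injective, so it has a measurable inverse on its range. Hence the laws of $(x(0),x(t))$ agree for every $t$. The Markov property then gives Result 2.

## Appendix F: The lower bound for the noise amplitude

We use two hypotheses and moment matching by Gauss quadrature, a standard device [22]. Fix an integer $r\ge2$.

**A periodic function with Gaussian moments.** There is a smooth $2\pi$-periodic $h$ such that $h(\theta)$, with $\theta$ uniform, has the first $r$ moments of a standard Gaussian.

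To construct it, take the step function equal to the $r$ Gauss–Hermite nodes $v_i$ on arcs whose relative lengths are the quadrature weights $\pi_i>0$. It has the required moments. The Jacobian of these moments with respect to the values is $(j\pi_iv_i^{j-1})$, a nonsingular matrix of Vandermonde type. After mollification, the moments are polynomials in the $v_i$ whose coefficients are continuous in the mollification width. For a small width, the implicit function theorem restores the moments by a small change of the $v_i$.

**The two models.** Let $w(t)$ be the stationary process with $D_1=-w$ and $D_2=1$. Put $\epsilon^2=2N^{-\alpha}$ and $\omega=\epsilon^{-1/(J+3)}$, and define

$$\text{model 0: } x=w,\ \ \sigma^2=1+\epsilon^2;\qquad \text{model 1: } x=g(w)=w+\epsilon h(\omega w),\ \ \sigma^2=1.$$

For large $N$ the map $g$ is a diffeomorphism. By Itô's formula, model 1 has $D_1=-wg'+g''$ and $D_2=g'^2$, evaluated at $w=g^{-1}(x)$. Since $\epsilon\omega^{J+2}\to0$, both models eventually belong to $\mathcal C$.

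We compare both with the auxiliary series $w_n+\epsilon h(\theta_n)+\zeta_n$. Here $w_n=w(n\Delta)$, the $\theta_n$ are uniform, and the $\zeta_n$ are standard Gaussian with density $\phi$. The $\theta_n$ and $\zeta_n$ are independent of each other and of $w$.

**Model 0.** Expand $\phi$ in $L^1$ to order $r$. Because the moments match, the laws of $\zeta+\epsilon h(\theta)$ and of a centered Gaussian of variance $1+\epsilon^2$ differ by $O(\epsilon^{r+1})$ in total variation. The auxiliary series is thus within $O(N\epsilon^{r+1})$ of model 0.

**Model 1.** Replace $\theta_n$ by $\omega w_n$, one index at a time. Given all variables with other indices, $w_n$ has a Gaussian density $\rho$ with variance between $\tanh\Delta$ and $1$.

Write $\phi(y-\epsilon h(\theta))=\sum_l\phi_l(y)e^{il\theta}$. Each $\phi_l$ is an average of translates of $\phi$ with weights of modulus one, so $\|\phi_l^{(j)}\|_{L^1}\le\|\phi^{(j)}\|_{L^1}$ for all $j$. One replacement changes the conditional density of $y_n$ by

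$$\sum_{l\ne0}\int\rho(w)\,\phi_l(y-w)\,e^{il\omega w}\,dw .$$

Integrating by parts $r$ times bounds its $L^1$ norm by $C\sum_{l\ne0}(|l|\omega)^{-r}$. The auxiliary series is thus within $O(N\omega^{-r})$ of model 1.

**Conclusion.** For $r$ large enough, depending only on $\alpha$ and $J$, the total variation distance between the two models tends to zero. Their noise variances differ by $2N^{-\alpha}$, so the events $|\hat\sigma^2-\sigma^2|<N^{-\alpha}$ for the two models are disjoint. One of them has probability at most $1/2+o(1)$ under its own model. This proves Result 3.
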